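\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oy}{\overline{y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{The Exact Value of Context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iakovlev and Liang (2024) show that an agent's expected gain from having a fixed fraction of his covariates selected in his favor vanishes as the number $n$ of covariates grows. We determine this gain to first order, under only one of their two assumptions on the prior and without restricting the evaluator to a fixed fraction. The attainable evaluations approximately fill the set of means of a Kullback--Leibler ball of explicit radius, uniformly over exchangeable priors. This gives the exact rate and leading constant. It also gives a sharp threshold: the value of context vanishes for all such priors if and only if the number of unobserved covariates exceeds $\log_2\log n+\log_2\log\log n$ by a diverging amount. Finally, we correct their comparison of human and black box evaluators. Outside a degenerate case, a black box outweighs a best-case human who sees a fraction $\alpha$ of the covariates exactly when it sees a fraction greater than $(1+\alpha)/2$.
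\end{abstract}

\section{Introduction}

\begin{quote}\footnotesize
``If you torture the data enough, nature will always confess.''

\hfill --- Ronald Coase, \emph{How Should Economists Choose?}
\end{quote}

A job candidate can tell an interviewer many true things about himself, but has time for only some of them. How far can the choice of facts move the interviewer's assessment? And how much more data does an algorithm with fixed inputs need in order to offset that choice?

\citet{IL}, henceforth IL, pose these questions in a model where an agent's type is an unknown function of $n$ binary covariates. They call the gain from the best selection of covariates the \emph{value of context}. Their main theorem says that its expectation tends to zero under three conditions: the prior over type functions is exchangeable, the priors for different $n$ are consistent, and the evaluator sees at most a fixed fraction $\alpha_h<1$ of the covariates. The theorem does not say how large the value of context is, or at what capacity it stops being negligible. Size matters for the comparison with a black box, because the gain from the black box's extra inputs also tends to zero.

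Our main result replaces this limit with a formula. Suppose the evaluator can see $h$ out of $m$ nonstandard covariates, and let $F$ be the distribution of types in the relevant population. Then selecting covariates is approximately equivalent to selecting any belief $G$ about the type such that
\[
\KL(G\,\|\,F)\le \frac{2^h-1}{2^m}\log\binom mh .
\]
The error bound holds at every $n$ and is uniform over capacities and exchangeable priors. No consistency across $n$ is required. Since the result describes the entire set of attainable evaluations, it applies to every Lipschitz utility function.

Three consequences follow. First, in IL's regime the expected value of context has order $\sqrt n\,2^{-(1-\alpha_h)n/2}$, and we identify the constant. Second, their conclusion survives when the evaluator can see all but slightly more than $\log_2\log n+\log_2\log\log n$ covariates, and no further. Third, IL's Theorem 2 needs amendment. It asserts that an agent with convex payoffs eventually prefers any black box that sees a fraction $\alpha_b>\alpha_h$ of the covariates. We give a counterexample and show that, outside a degenerate case, the necessary and sufficient condition is $\alpha_b>(1+\alpha_h)/2$.

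The difficult half of the proof is to show that every mean in the ball is nearly attained. We rearrange the type function so that one randomly chosen disclosure produces a target evaluation. We then draw a second disclosure from the posterior over which one was chosen. The second disclosure also produces the target, yet its evaluation is barely affected by the rearrangement. It therefore comes close to the target under the original type function.

We close with two extensions. The first treats the largest value of context in the population. The second shows that IL's theorem needs symmetry only among $k$ covariate vectors at a time, where $k$ does not depend on $n$, and determines the order of growth of the required $k$ as $\alpha_h\to1$.

\subsection{Related Literature}

\subsubsection{Selective Disclosure}

The model, the value of context, and the criterion for comparing evaluators are all due to IL, which is the closest earlier work. We know of no subsequent sharpening of their theorem. Their setting builds on the disclosure of verifiable information \citep{Milgrom} and is related to the selected samples of \citet{DOS}. Relative entropy balls are familiar from robust control \citep{HS}, and the largest mean in such a ball is the entropic value-at-risk of \citet{AJ}. Here the ball and its radius are derived from the disclosure constraint.

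\subsubsection{Maxima of Dependent Averages}

That the largest of many averages is governed by a large deviation rate goes back at least to \citet{ER}, and information-theoretic upper bounds on selection bias are well known \citep{RZ}. Our averages are taken over subcubes that overlap heavily, and the values are drawn without replacement from an arbitrary population. The scale $\log\log n+\log\log\log n$ also appears in work on subcubes on which a uniformly random Boolean function is constant; see \citet{Pip}. Our lower bound uses the planting method of \citet{ACO}, in the posterior resampling form that \citet{MNSZ} use to prove the spread lemma. We combine it with a monotone rearrangement of types.

\section{Model}

\subsection{Setup}

We work in IL's model. The agent has a covariate vector $\mathbf x\in\{0,1\}^n$ and a type $y=f(\mathbf x)\in[-\oy,\oy]$. Covariate vectors are uniformly distributed. The first $s$ covariates are \emph{standard} and always observed, where $s$ is fixed. The other $m=n-s$ are \emph{nonstandard}. An evaluation $z$ gives the agent utility $u(z,y)$, where $u$ is continuous and is $\lambda$-Lipschitz in $z$. Logarithms are natural unless a base is shown.

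\subsection{Evaluation of the agent}

For a set $H$ of nonstandard covariates, let $C_H$ be the set of vectors that agree with $\mathbf x$ on $H$ and on the standard covariates. Observing $H$ leads to the evaluation
\[
Z_H=\frac1{|C_H|}\sum_{x\in C_H}f(x).
\]
Black Box observes a fixed set $B$ of $b\ge1$ nonstandard covariates. Human can observe any set of at most $h$, where $1\le h\le m-1$. Write $d=m-h$ for the number of covariates that must stay hidden from her. IL take $h=\lfloor\alpha_hn\rfloor$ and $b=\lfloor\alpha_bn\rfloor$; we allow arbitrary dependence on $n$.

\subsection{Model Uncertainty}

The function $f$ is drawn from the agent's prior. IL impose two assumptions, each for every value of the standard covariates.

\begin{assumption}[Exchangeability]\label{a:ex}
The $2^m$ random variables $(f(x))_{x\in C_\varnothing}$ are exchangeable.
\end{assumption}

\begin{assumption}[Consistency]\label{a:con}
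There is one infinite sequence of random variables whose first $2^m$ terms have the law of $(f(x))_{x\in C_\varnothing}$, for every $n$.
\end{assumption}

Our main theorem uses only Assumption \ref{a:ex}. Let $F$ be the empirical distribution of $(f(x))_{x\in C_\varnothing}$, with mean $\mu=Z_\varnothing$ and standard deviation $\sigma$. These objects are random. If both assumptions hold, de Finetti's theorem lets us take the types to be conditionally i.i.d.\ draws from a random distribution $F_\infty$, with $y$ the first draw. Then $F\to F_\infty$ almost surely.

\subsection{Expected Value of Context}

The set of \emph{attainable evaluations} and the \emph{expected value of context} are
\[
\cA=\{Z_H:|H|\le h\},\qquad
V=\E\Big[\max_{z\in\cA}u(z,y)-u(\mu,y)\Big].
\]
Following IL, the agent \emph{prefers the black box} if $\E[u(Z_B,y)]>\E[\max_{z\in\cA}u(z,y)]$. He \emph{prefers the human} if $\E[u(Z_B,y)]<\E[\min_{z\in\cA}u(z,y)]$.

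\section{Main Results}

Section \ref{s:ex} shows by example why the size of $V$ matters. Section \ref{s:main} characterizes $V$, and Section \ref{s:bb} applies the characterization to the choice of evaluator. Proofs are in the appendix.

\subsection{Example}\label{s:ex}

Let $s=0$, let the types be independent uniform signs, and let $u(z,y)=z+z^2$. These choices satisfy the hypotheses of IL's Theorem 2(a). Black Box averages $2^{n-b}$ signs, so it gives the agent expected utility $2^{b-n}$.

Suppose Human's only options are to see the first covariate or to see nothing. The difference $X=Z_{\{1\}}-Z_\varnothing$ is an average of $2^n$ independent signs, so $\E X^2=2^{-n}$ and $\E X^4\le3(\E X^2)^2$. By H\"older's inequality, the agent's best-case expected utility is at least
\[
\E\max\{Z_\varnothing,Z_{\{1\}}\}=\tfrac12\E|X|\ge\frac{(\E X^2)^{3/2}}{2(\E X^4)^{1/2}}>2^{-n/2-2}.
\]
One optional covariate is therefore worth more than $n/2-2$ fixed ones. In particular, IL's Theorem 2(a) fails whenever $0<\alpha_h<\alpha_b<1/2$.\footnote{The discrepancy arises in IL's bound on the expected maximum of Gaussian variables, where the variance appears in place of the standard deviation. This does not affect the truth of their Theorem 1.}

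\subsection{The Expected Value of Context}\label{s:main}

For $\rho>0$, let
\[
J(F,\rho)=\Big\{\textstyle\int z\,dG(z):\ \KL(G\,\|\,F)\le\rho\Big\}.
\]
This is a compact interval containing $\mu$. Define
\begin{equation}\label{e:r}
K=\binom mh,\qquad r=(2^{-d}-2^{-m})\log K,\qquad J=J(F,r).
\end{equation}
Write $|J|$ for the length of $J$ and $\dist$ for Hausdorff distance.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. For every $n$, every $1\le h\le m-1$, and every prior satisfying Assumption \ref{a:ex}, almost surely
\begin{equation}\label{e:main}
\E\big[\dist(\cA,J)^2\,\big|\,F\big]^{1/2}\le\varepsilon|J|+C_\varepsilon\,\oy\,2^{-d}\log\frac{em}{h}.
\end{equation}
Consequently,
\[
\Big|V-\E\Big[\max_{z\in J}u(z,y)-u(\mu,y)\Big]\Big|
\le\lambda\Big(\varepsilon\,\E|J|+C_\varepsilon\,\oy\,2^{-d}\log\frac{em}{h}\Big).
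\]
\end{theorem}

The last term reflects discreteness, since a single covariate vector can have weight $2^{-d}$ in an evaluation.\footnote{Its logarithmic factor is necessary. Suppose exactly $a=\lfloor\frac1{12}\log(m/h)\rfloor\ge1$ types equal $1$ and the rest equal $0$. Then $\max\cA\le a2^{-d}$. The distribution on $\{0,1\}$ with mean $3a2^{-d}$ has divergence at most $3a2^{-d}\log(3\cdot2^h)\le6ah2^{-d}\le r$. Hence $\dist(\cA,J)\ge|J|/3+a2^{-d}$.} Because $m/h\le1+d$ and $r\ge2^{-d-1}\log2$, this term is $o(\min\{1,\sqrt r\})$ whenever $d\to\infty$, however slowly. The bound is uninformative when $d$ stays bounded, a case treated in Corollary \ref{c:thr}.

For small $r$, the endpoints of $J$ are $\mu\pm\sigma\sqrt{2r}+O(r)$. This gives the exact rate. Subscripts on $u$ denote derivatives in the evaluation.

\begin{corollary}[Rate]\label{c:rate}
Suppose Assumption \ref{a:ex} holds.
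\begin{itemize}
\item[(a)] For all $n$ and $h$, $\;V\le\lambda\oy\sqrt{2^{1-d}\log(9K)}$.
\item[(b)] If $u_1$ exists and is continuous, then along any sequence of priors and capacities with $r\to0$,
\[
V=\sqrt{2r}\,\Big(\E\big[\sigma\,|u_1(\mu,y)|\big]+o(1)\Big).
\]
\end{itemize}
\end{corollary}

In IL's regime, $h=\lfloor\alpha_hn\rfloor$ with $0<\alpha_h<1$, and
\[
\sqrt{2r}\sim2^{-(n-s-h)/2}\sqrt{2n\Big(\alpha_h\log\tfrac1{\alpha_h}+(1-\alpha_h)\log\tfrac1{1-\alpha_h}\Big)}.
\]
Part (a) thus implies their Theorem 1 without Assumption \ref{a:con}. Part (b), applied to linear utility and independent uniform types $\pm\oy$, shows that the leading constant in (a) is optimal.

Theorem \ref{t:main} also locates the capacity at which context starts to matter.

\begin{corollary}[Threshold]\label{c:thr}
Suppose Assumption \ref{a:ex} holds, and let $d^*=\log_2\log n+\log_2\log\log n$.
\begin{itemize}
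\item[(a)] If $d-d^*\to\infty$, then $V\to0$.
\item[(b)] Otherwise, $V\not\to0$ whenever $u(z,y)=z$ and $\liminf\E[\sigma^2]>0$.
\item[(c)] If $d-d^*\to-\infty$ and Assumption \ref{a:con} holds, then $\cA$ converges in probability to the convex hull of the support of $F_\infty$.
\end{itemize}
\end{corollary}

So the agent passes from almost no influence over his evaluation to almost complete control of it within a window of bounded width around $d^*$.

\subsection{Human versus Black Box}\label{s:bb}

\begin{assumption}\label{a:sm}
The derivatives $u_1$ and $u_{11}$ exist and are jointly continuous.
\end{assumption}

Under Assumptions \ref{a:ex}--\ref{a:sm}, bounded convergence gives the limits
\[
A=\lim_{n\to\infty}\E\big[\sigma|u_1(\mu,y)|\big],\qquad
\Gamma=\lim_{n\to\infty}\E\big[(y-\mu)u_1(\mu,y)+\tfrac12\sigma^2u_{11}(\mu,y)\big].
\]
The first measures the return to selected information, and the second the return to unselected information. Say that \emph{quantity dominates} if $\Gamma>0$ and the agent prefers the black box, or if $\Gamma<0$ and he prefers the human. These are the conclusions that IL state for convex and for concave payoffs, respectively.

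\begin{theorem}\label{t:bb}
Suppose Assumptions \ref{a:ex}--\ref{a:sm} hold and $\Gamma\ne0$.
\begin{itemize}
\item[(a)] Suppose $A>0$, $r\to0$ and $m-b\to\infty$, and let
\[
b^*=m+\log_2\big(A\sqrt{2r}/|\Gamma|\big).
\]
If $\liminf(b-b^*)>0$, quantity dominates for all large $n$. If $\limsup(b-b^*)<0$, then for all large $n$ the expected payoff from Black Box lies strictly between the worst-case and best-case expected payoffs from Human.
\item[(b)] Let $h=\lfloor\alpha_hn\rfloor$ and $b=\lfloor\alpha_bn\rfloor$, where $0<\alpha_h<\alpha_b<1$. Quantity dominates for all large $n$ if and only if $A=0$ or $\alpha_b>(1+\alpha_h)/2$.
\end{itemize}
\end{theorem}

The case $A=0$ is special. Unless $F_\infty$ is almost surely a point mass, $A>0$ whenever $u_1>0$, and also for the accuracy payoff $-(z-y)^2$. For such agents, if Human can see $10\%$ of the covariates, then quantity dominates exactly when Black Box sees more than $55\%$.

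\section{Extension to the Whole Population}

IL also consider the expected maximum of the value of context across agents, which we denote by $V^{\max}$. Let $\overline\cA$ be the union of the sets $\cA$ over all agents with given standard covariates.

\begin{proposition}\label{p:max}
Inequality \eqref{e:main} holds for $\overline\cA$ when $K$ is replaced by $2^hK$ in \eqref{e:r}. Moreover, $V^{\max}\to0$ for all Lipschitz utilities and all priors satisfying Assumption \ref{a:ex} if and only if $d-\log_2n\to\infty$.
\end{proposition}

Hiding about $\log_2\log n$ covariates makes context negligible for a given agent. Making it negligible for all agents at once takes about $\log_2n$.

\section{Relaxing Exchangeability}

Assumption \ref{a:ex} constrains the joint law of exponentially many types. Call a prior \emph{exchangeable of order $k$} if $(f(x^1),\dots,f(x^k))$ has the same law for all distinct $x^1,\dots,x^k\in C_\varnothing$. Such a prior may encode a great deal of structure in larger groups of types.

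\begin{proposition}\label{p:k}
Let $h=\lfloor\alpha_hn\rfloor$ with $0<\alpha_h<1$, and let $k\ge2$ be even.
\begin{itemize}
\item[(a)] If $k>2\log_2\frac e{1-\alpha_h}$, then $V\to0$ exponentially fast, uniformly over priors that are exchangeable of order $k$.
\item[(b)] If $k<\log_2\frac1{1-\alpha_h}-2$, there are priors with types $\pm1$, exchangeable of order $k$, under which $V\to1$ for $u(z,y)=z$.
\end{itemize}
\end{proposition}

For example, symmetry among ten covariate vectors at a time suffices when Human can see $90\%$ of the covariates. By comparison, IL's abstract sufficient condition asks that the variance of each evaluation be small relative to the reciprocal of the number of disclosures. With variances of order $2^{-d}$, that requires $\alpha_h$ to be below about $0.23$.

\section{Conclusion}

Under exchangeability, the power to select covariates is summarized by one number, the radius $r$ of a relative entropy ball. This shows that IL's qualitative conclusion holds well beyond their hypotheses. It also shows that a vanishing value of context can still decide the choice of evaluator, because selected information has a first-order effect on payoffs and unselected information has a second-order effect. We have not closed the factor of two between the bounds in Proposition \ref{p:k}.

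\appendix

\section{Proof of Theorem \ref{t:main}}

The second claim of the theorem follows from \eqref{e:main}, because the maxima of a $\lambda$-Lipschitz function over two sets differ by at most $\lambda$ times their Hausdorff distance. We prove \eqref{e:main}.

\subsection{Preliminaries}

Condition on $F$. If $\sigma=0$ there is nothing to prove, so assume $\sigma>0$. Put
\[
N=2^m,\qquad q=2^d,\qquad p=q/N=2^{-h},\qquad\ell=\log K,
\]
so that $r=(1-p)\ell/q$. Subtract $\mu$ from the types and divide by $2\oy$. They can then be listed as $y_1\le\dots\le y_N$, with $\sum_iy_i=0$ and $y_N-y_1\le1$. By Assumption \ref{a:ex}, we may write $f(x)=y_{\pi(x)}$ for a uniformly random bijection $\pi:C_\varnothing\to[N]$.

We use four published results.
\begin{itemize}
\item[(F1)] The sum $X$ of a sample drawn without replacement is dominated in convex order by the sum of a sample of the same size drawn with replacement \citep[Theorem 4]{H63}. Hence the usual exponential moment bounds apply. For a population in $[0,1]$ and $a>0$, they give
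\[
\P(X\ge a)\le(e\,\E X/a)^a,\qquad\P(|X-\E X|\ge a)\le2e^{-a^2/(2\E X+a)}.
\]
\item[(F2)] If a sum of $N$ independent Bernoulli variables has integer mean $q=Np$, it equals $q$ with probability at least $\binom Nqp^q(1-p)^{N-q}$ \citep[Theorem 5]{H56}.
\item[(F3)] On a finite distributive lattice, a distribution with a nondecreasing density can be coupled with the uniform distribution so that its draw is always the larger \citep{FKG,Str}.
\item[(F4)] For $N\ge3$, real weights $a_x$, $X=\sum_xa_xy_{\pi(x)}$ and $z>0$,
\[
\P(X\ge z)\le\exp\Big(-\frac{z^2}{2\Var X+16z\max_x|a_x|}\Big)
\]
\citep[Theorem 3.1]{GI}.
\end{itemize}

Write $J(F,\rho)=[-\Delta^-(\rho),\Delta^+(\rho)]$, and let $Y\sim F$. Let $\psi(g)=g\log g-g+1$, so that a density $g$ with respect to $F$ has divergence $\E\psi(g(Y))$. Note that $\psi(g)\le(g-1)^2$ and $\psi''(g)=1/g$. The first lemma collects standard facts.

\begin{lemma}\label{l:J}
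For every $\rho>0$:
\begin{itemize}
\item[(i)] $\Delta^\pm(\rho)=\inf_{\theta>0}\big(\rho+\log\E e^{\pm\theta Y}\big)/\theta$, and $\Delta^\pm(a\rho)\le a\Delta^\pm(\rho)$ for $a\ge1$;
\item[(ii)] $|\Delta^\pm(\rho)-\sigma\sqrt{2\rho}|\le\rho$;
\item[(iii)] $\Delta^\pm(\rho)\ge\min\{\sigma\sqrt\rho,\sigma^2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry consider $\Delta^+$. The Gibbs variational inequality gives ``$\le$'' in the formula in (i). Equality is attained by the exponential tilt of $F$ with divergence $\rho$. If no such tilt exists, the point mass at $y_N$ lies in the ball and both sides equal $y_N$. The scaling bound follows because $\log\E e^{\theta Y}\ge0$.

Bernstein's bound $\log\E e^{\theta Y}\le\theta^2\sigma^2/(2-2\theta/3)$ for $0<\theta<3$ gives $\Delta^+(\rho)\le\sigma\sqrt{2\rho}+\rho/3$. For the lower bounds, use the density $1+\beta Y$ with $\beta\in[0,1]$. It has mean $\beta\sigma^2$. Its divergence is at most $\beta^2\sigma^2$, and also at most $\beta^2\sigma^2/(2-2\beta)$. Taking $\beta=\min\{1,\sqrt\rho/\sigma\}$ proves (iii). For (ii), let $a=\sqrt{2\rho}/\sigma$ and take the positive root of $\beta^2=a^2(1-\beta)$, which is at least $a-a^2/2$.
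\end{proof}

\begin{lemma}\label{l:tail}
For every $\tau>0$, $\;\P\big(\cA\not\subseteq J(F,(\ell+\tau)/q)\big)\le3e^{-\tau}$.
\end{lemma}

\begin{proof}
By (F1) and Lemma \ref{l:J}(i), $\P(Z_H\notin J(F,\rho))\le2e^{-|C_H|\rho}$. Since $K\ge m$, the number of sets of size $h-j$ is at most $Kh^j\le K^{1+j}\le K^{2^j}$. Each has $|C_H|=2^jq$. A union bound gives $2\sum_{j\ge0}e^{-2^j\tau}\le2e^{-\tau}/(1-e^{-\tau})$. This is at most $3e^{-\tau}$ when $e^{-\tau}\le1/3$, and otherwise the claim is trivial.
\end{proof}

\subsection{Outline and reduction}

Let $\Delta^\pm=\Delta^\pm(r)$, $W=|J|$, $t=qW$ and $R=\max_{z\in\cA}|z|$. The two lemmas give
\[
\P\big(R>2W(1+\tau/\log2)\big)\le3e^{-\tau}.
\]
Since $\dist(\cA,J)\le R+W$, the ratio $\dist(\cA,J)/W$ has an exponential tail that is uniform over all instances $(m,h,F)$.

Suppose that for some $\varepsilon$ no constant $C_\varepsilon$ works. Then there is a sequence of instances along which $\dist(\cA,J)/W$ has $L^2$ norm greater than $\varepsilon$ and
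\begin{equation}\label{e:t}
t/\log(em/h)\to\infty.
\end{equation}
By uniform integrability, we reach a contradiction once we show that $\dist(\cA,J)/W\to0$ in probability along a subsequence. All limits below are along this sequence, and ``with high probability'' means with probability tending to one.

Since $W\le1$, \eqref{e:t} implies that $t$, $d$, $m$ and $\ell$ tend to infinity. Lemma \ref{l:J}(iii) gives $\sigma^2\le\max\{W^2/r,W\}$, so
\begin{equation}\label{e:var}
q\sigma^2\le\max\{2t^2/\ell,\ t\}=o(t^2).
\end{equation}
Pass to a subsequence on which $\Delta^+/W$ converges and one of two cases holds.

\medskip\noindent\emph{Case I: $h\to\infty$.} Since $K\le(em/h)^h$, \eqref{e:t} gives $r/h=o(W)$.

\medskip\noindent\emph{Case II: $h$ is constant.} Now $\ell=o(t)$ and $r=o(W)$. By Lemma \ref{l:J}(ii),
\begin{equation}\label{e:gauss}
\Delta^\pm\sim\sigma\sqrt{2r},\qquad\sqrt r=o(\sigma).
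\end{equation}
For any sets $I,I'$, the covariance formula for sampling without replacement gives
\begin{equation}\label{e:cov}
\Cov(Z_I,Z_{I'})=\frac{N\sigma^2}{N-1}\Big(\frac{|C_I\cap C_{I'}|}{|C_I||C_{I'}|}-\frac1N\Big)=\sigma^2\,\frac{2^{|I\cap I'|}-1}{N-1}.
\end{equation}
So for $|I|=h$, the variance of $Z_I$ is $v\sim\sigma^2r/\ell$. By \eqref{e:gauss}, $W/q=o(v)$. Thus the linear term in (F4) is $o(v)$ for weights $O(1/q)$ and deviations $O(W)$.

\medskip
One direction of the Hausdorff bound is now immediate: for each fixed $\kappa>0$, $\cA\subseteq(1+\kappa)J$ with high probability. In Case I, use Lemma \ref{l:tail} with $\tau=\sqrt\ell$, and then Lemma \ref{l:J}(i). In Case II there are $O(K)$ feasible sets. By (F4), each has evaluation outside $(1+\kappa)J$ with probability at most $K^{-(1+\kappa)^2+o(1)}$.

The other direction rests on the following statement.

\begin{proposition}\label{p:hit}
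Suppose $\lim\Delta^+/W>0$. Fix $\zeta\in(0,1)$ and let $z=\zeta\Delta^+$. Then $\min_{|I|=h}|Z_I-z|/W\to0$ in probability.
\end{proposition}

Applied to a finite grid of values of $\zeta$, this shows that with high probability every point of $[0,\Delta^+]$ is within $\kappa W$ of $\cA$. If instead $\Delta^+/W\to0$, the same holds because $0\in\cA$. Reversing the signs of the types covers $[-\Delta^-,0]$. So the theorem follows from Proposition \ref{p:hit}, which we prove in the next three subsections.

\subsection{Tilted samples}

For a $q$-element set $S\subseteq[N]$, let $\Sigma(S)=\sum_{i\in S}y_i$. With $S$ uniform, put $\Lambda(\theta)=\log\E e^{\theta\Sigma(S)}$. Let $Q_\theta$ be the distribution with density $L(S)=e^{\theta\Sigma(S)-\Lambda(\theta)}$ relative to the uniform one. Under $Q_\theta$, the mean of $\Sigma$ is $\Lambda'(\theta)$. Write $\kl$ for the divergence between Bernoulli distributions.

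\begin{lemma}\label{l:tilt}
Let $\theta\ge0$.
\begin{itemize}
\item[(i)] If $p_1,\dots,p_N\in[0,1]$ sum to $q$, then $\Lambda(\theta)\ge\theta\sum_ip_iy_i-\sum_i\kl(p_i\|p)$.
\item[(ii)] A uniform set $S=\{i_1<\dots<i_q\}$ and a set $S^+=\{i_1^+<\dots<i_q^+\}$ with law $Q_\theta$ can be coupled so that $i_a\le i_a^+$ for all $a$.
\item[(iii)] $\Var\Sigma(S^+)\le4q\sigma^2+4\Lambda'(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $c_i=1-p+pe^{\theta y_i+\nu}$, with $\nu$ chosen so that the numbers $pe^{\theta y_i+\nu}/c_i$ sum to $q$. Independent Bernoulli variables with these means sum to $q$ with probability
\[
\binom Nqp^q(1-p)^{N-q}\,e^{\nu q+\Lambda(\theta)}\Big/\prod_ic_i.
\]
By (F2), $\Lambda(\theta)\ge\sum_i\log c_i-\nu q$. The Gibbs inequality gives $\log c_i\ge p_i(\theta y_i+\nu)-\kl(p_i\|p)$. Sum over $i$.

(ii) Increasing $q$-tuples form a distributive lattice under the coordinatewise order, and $L$ is nondecreasing on it. Apply (F3).

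(iii) Let $X_i$ indicate that $i\in S^+$. For $i\ne j$, the inequality $\Cov(X_i,X_j)\le0$ is equivalent to $e_{q-2}e_q\le e_{q-1}^2$, where $e_a$ is the elementary symmetric polynomial of degree $a$ in the weights $(e^{\theta y_l})_{l\ne i,j}$. This holds by Newton's inequalities. Since $\sum_jX_j$ is constant, it follows that $\sum_j|\Cov(X_i,X_j)|=2\Var X_i\le2\E X_i$. Using $|y_iy_j|\le(y_i^2+y_j^2)/2$ and then (ii),
\[
\Var\Sigma(S^+)\le2\,\E\sum_{i\in S^+}y_i^2\le4q\sigma^2+4\,\E\sum_a(y_{i_a^+}-y_{i_a})^2.
\]
The differences in the last sum lie in $[0,1]$, and their total has mean $\Lambda'(\theta)$.
\end{proof}

Set $\eta=((q\sigma^2+t)/t^2)^{1/4}$, which tends to zero by \eqref{e:var}.

\begin{lemma}\label{l:cost}
Eventually there are $p_1,\dots,p_N\in[0,1]$ with sum $q$ such that
\[
\sum_ip_iy_i\ge qz+\eta t,\qquad\sum_i\kl(p_i\|p)\le\chi\ell,
\]
where $\chi=(1+\zeta)/2+o(1)$ in Case I and $\chi=\zeta^2+o(1)$ in Case II.
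\end{lemma}

\begin{proof}
\emph{Case I.} Let $g$ be a density with respect to $F$ that attains $\Delta^+$, and let $M=2^{h/2}$. Define $g'=\max\{a,\min\{g,M\}\}$, choosing $a\in[0,1]$ so that $\E g'=1$. Since $g'$ lies between $g$ and $1$, we have $\E\psi(g')\le r$. Since $\psi(g)\ge g(\log M-1)$ when $g\ge M$,
\[
\E|g-g'|=2\E(g-M)_+\le\frac{2r}{\log M-1}=o(W).
\]
Put $\zeta'=(1+\zeta)/2$, $g''=1+\zeta'(g'-1)$ and $p_i=pg''(y_i)$. These numbers lie in $[0,pM]\subseteq[0,1]$ and sum to $q$. Also $\sum_ip_iy_i=q\zeta'\Delta^++o(t)$, which eventually exceeds $qz+\eta t$.

For $w\in[0,M]$ we have $(w-1)^2\le2M\psi(w)$, and hence
\[
\kl(pw\|p)=p\psi(w)+(1-p)\psi\Big(\frac{1-pw}{1-p}\Big)\le p\psi(w)\Big(1+\frac{2pM}{1-p}\Big).
\]
Convexity gives $\E\psi(g'')\le\zeta'r$. As $pM\to0$, the total divergence is at most $(\zeta'+o(1))\ell$.

\emph{Case II.} Take $p_i=p(1+\beta y_i)$ with $\beta=(z+\eta W)/\sigma^2$, so that $\sum_ip_iy_i=qz+\eta t$. By \eqref{e:gauss}, $\beta\sim\zeta\sqrt{2r}/\sigma\to0$. Since $p$ is constant, a Taylor expansion gives $\sum_i\kl(p_i\|p)\sim q\beta^2\sigma^2/(2-2p)\sim\zeta^2\ell$.
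\end{proof}

We have $\Lambda'(0)=0$ and $\Lambda'(\infty)=\max_S\Sigma(S)\ge\sum_ip_iy_i>qz$. So we can fix $\theta>0$ with $\Lambda'(\theta)=qz$. Define
\[
\cE=\{S:|\Sigma(S)-qz|\le\eta t\}.
\]
Lemma \ref{l:tilt}(iii) and Chebyshev's inequality give the first of the following bounds. Lemmas \ref{l:tilt}(i) and \ref{l:cost} give the second:
\begin{equation}\label{e:E}
Q_\theta(\cE)\ge1-4\eta^2,\qquad L(S)\le K^\chi\ \text{ for all }S\in\cE.
\end{equation}

\subsection{Planting a disclosure and resampling it}

Draw an $h$-element set $H$ uniformly. Independently draw $(S,S^+)$ as in Lemma \ref{l:tilt}(ii). Then draw $\pi$ uniformly among bijections with $\pi(C_H)=S$. Unconditionally $\pi$ is uniform, so it represents the true type function.

Let $\varphi$ be the permutation of $[N]$ that maps $S$ onto $S^+$, and $[N]\setminus S$ onto $[N]\setminus S^+$, preserving order on each part. Put $\pi^+=\varphi\circ\pi$. Given $(H,S,S^+)$, it is uniform among bijections with $\pi^+(C_H)=S^+$. Therefore, given only $H=I$, it has density $L_I(\pi^+):=L(\pi^+(C_I))$ relative to a uniform bijection. Its unconditional density is $\overline L=K^{-1}\sum_{|I|=h}L_I$.

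Finally, draw $H'$ from the posterior of $H$ given $\pi^+$, which assigns probability $L_I/(K\overline L)$ to $I$. The pairs $(H',\pi^+)$ and $(H,\pi^+)$ have the same law, so
\begin{equation}\label{e:post}
\pi^+(C_{H'})\in\cE\quad\text{with high probability.}
\end{equation}

We next define when two $h$-element sets $I,I'$ are \emph{near}. In Case II, they are near if they intersect. In Case I, let $k_0=\min\{h,d\}$, which tends to infinity, and call them near if $|I'\setminus I|\le\gamma k_0$. The number of sets near a given one is then
\begin{equation}\label{e:near}
\sum_{j\le\gamma k_0}\binom hj\binom dj\le\Big(\frac e\gamma\Big)^{\gamma k_0}\Big(\frac{em}{\gamma k_0}\Big)^{\gamma k_0}\le K^{(1-\zeta)/4}.
\end{equation}
Here the constant $\gamma\in(0,1)$ is chosen small enough for the last inequality. This is possible because $K\ge(m/k_0)^{k_0}$ and $m/k_0\ge2$.

\begin{lemma}\label{l:far}
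With high probability, $H'$ is not near $H$.
\end{lemma}

\begin{proof}
Let $\E_0$ denote expectation over a uniform bijection. Let $\widetilde L_I$ equal $L_I$ when the image of $C_I$ belongs to $\cE$, and zero otherwise. For any $\delta>0$,
\[
\P\big(\overline L(\pi^+)\le\delta\big)=\E_0\big[\overline L\,\mathbf 1\{\overline L\le\delta\}\big]\le\delta.
\]
Together with \eqref{e:E} and \eqref{e:post}, this gives
\[
\P(H'\text{ near }H)\le o(1)+\delta+\frac{\Xi}{\delta},\qquad
\Xi:=\frac1{K^2}\sum_{I,I'\text{ near}}\E_0[\widetilde L_I\widetilde L_{I'}].
\]
It suffices to show that $\Xi\to0$.

In Case I, each summand is at most $K^\chi\E_0L_I=K^\chi$. By \eqref{e:near}, $\Xi\le K^{-(1-\zeta)/4+o(1)}$.

In Case II, consider pairs with $|I\cap I'|=i\in\{1,\dots,h\}$. They form a fraction $O(m^{-i})=K^{-i/h+o(1)}$ of all pairs. By \eqref{e:cov}, $Z_I+Z_{I'}$ has variance $2v(1+\omega)$, where $\omega=(2^i-1)/(2^h-1)$. Also $z^2/v\sim2\zeta^2\ell$. So \eqref{e:E} and (F4) give
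\[
\E_0[\widetilde L_I\widetilde L_{I'}]\le K^{2\chi}\,\P\big(Z_I+Z_{I'}\ge2(z-\eta W)\big)\le K^{2\zeta^2-2\zeta^2/(1+\omega)+o(1)}.
\]
The exponent is $\zeta^2\cdot2\omega/(1+\omega)+o(1)$. Moreover,
\[
\frac1\omega=1+\frac{2^i}{2^i-1}(2^{h-i}-1)\ge1+\frac2i(h-i),
\]
which rearranges to $2\omega/(1+\omega)\le i/h$. These pairs therefore contribute at most $K^{-(1-\zeta^2)i/h+o(1)}$ to $\Xi$. Sum over the finitely many values of $i$.
\end{proof}

\subsection{Concluding the proof}

It remains to undo the rearrangement. Let $\xi(x)=y_{\pi^+(x)}-y_{\pi(x)}$.

\begin{lemma}\label{l:undo}
Fix $\kappa>0$. With high probability, $\big|\sum_{x\in C_I}\xi(x)\big|\le\kappa t$ for every $h$-element set $I$ that is not near $H$.
\end{lemma}

\begin{proof}
The order in Lemma \ref{l:tilt}(ii) says that $|S\cap[i]|\ge|S^+\cap[i]|$ for every $i$. The complements are therefore ordered in the opposite direction. So $\xi\in[0,1]$ on $C_H$, and $\xi\in[-1,0]$ on $C_\varnothing\setminus C_H$. On each of these two regions, $|\xi|$ sums to $T=\Sigma(S^+)-\Sigma(S)$. By \eqref{e:var} and \eqref{e:E}, $T\le2t$ with high probability.

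Condition on $(H,S,S^+)$ with $T\le2t$. On each region, $\xi$ is now a uniformly random arrangement of fixed numbers, so (F1) applies.

\emph{Case I.} Let $j=\lceil\gamma k_0\rceil$. If $I$ is not near $H$, then $C_I\cap C_H\subseteq C_{H\cup U}$ for some $j$-element set $U$ disjoint from $H$. Each $C_{H\cup U}$ is a fraction $2^{-j}$ of $C_H$. Since $d/k_0\le m/h$, the number of choices of $U$ is $\binom dj\le(em/(\gamma h))^j$. Next, each of the $K\le(em/h)^h$ sets $C_I\setminus C_H$ is a fraction at most $2^{1-h}$ of $C_\varnothing\setminus C_H$. By (F1), the probability that $|\xi|$ sums to at least $\kappa t$ on any one of these sets is at most
\begin{equation}\label{e:union}
\Big(\frac{em}{\gamma h}\Big)^j\Big(\frac{2e\,2^{-j}}\kappa\Big)^{\kappa t}+\Big(\frac{em}h\Big)^h\Big(\frac{4e\,2^{-h}}\kappa\Big)^{\kappa t}.
\end{equation}
This tends to zero by \eqref{e:t}, since $j,h\to\infty$. The two regions contribute with opposite signs, so the claim follows.

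\emph{Case II.} If $I\cap H=\emptyset$, then $C_I$ contains exactly a fraction $p$ of each region. The two contributions thus have means $pT$ and $-pT$. By (F1), each deviates from its mean by $\kappa t/2$ or more with probability at most $2e^{-ct}$, where $c>0$ depends only on $\kappa$. Since $\log K=o(t)$, a union bound completes the proof.
\end{proof}

Combining \eqref{e:post} with Lemmas \ref{l:far} and \ref{l:undo}, with high probability the evaluation of $H'$ under the true type function satisfies
\[
|Z_{H'}-z|=\frac1q\Big|\Sigma(\pi^+(C_{H'}))-\sum_{x\in C_{H'}}\xi(x)-qz\Big|\le(\eta+\kappa)W.
\]
Since $\eta\to0$ and $\kappa$ is arbitrary, this proves Proposition \ref{p:hit}, and with it Theorem \ref{t:main}. \qed

\section{Proofs of the Remaining Results}

We return to the original units, and write $R=\max_{z\in\cA}|z-\mu|$.

\subsection{Proof of Corollary \ref{c:rate}}

(a) By Pinsker's inequality, every point of $J(F,\rho)$ is within $\oy\sqrt{2\rho}$ of $\mu$. Integrating the tail bound in Lemma \ref{l:tail} gives
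\begin{equation}\label{e:R}
\E R^2\le2\oy^2(\ell+1+\log3)/q\le\oy^2\,2^{1-d}\log(9K).
\end{equation}
Now use $V\le\lambda\E R$.

(b) By Lemma \ref{l:J}(ii), the endpoints of $J$ are within $2\oy r$ of $\mu\pm\sigma\sqrt{2r}$. Since $u_1$ is uniformly continuous,
\[
\max_{z\in J}u(z,y)-u(\mu,y)=\sigma|u_1(\mu,y)|\sqrt{2r}+o(\sqrt r)
\]
uniformly in $(F,y)$. Also $|J|=O(\sqrt r)$, and $r\to0$ forces $d\to\infty$. The error in Theorem \ref{t:main} is therefore $o(\sqrt r)$. \qed

\subsection{Proof of Corollary \ref{c:thr}}

For $1\le d\le\sqrt m$ we have $\log K\asymp d\log m$. Since $2^{d^*}\asymp d^*\log m$, it follows that
\[
r\asymp(d/d^*)\,2^{d^*-d}.
\]
For $d>\sqrt m$ we have $r\le m2^{-\sqrt m}$. So $d-d^*\to\infty$ implies $r\to0$, and (a) follows from Corollary \ref{c:rate}(a).

For (b) and (c), replace $d$ by $\max\{d,\lceil d^*/2\rceil\}$. This preserves the hypotheses and can only shrink $\cA$. It suffices to treat the smaller set, since in (c) the set $\cA$ always lies in the convex hull of the support of $F_\infty$. Now $d\to\infty$, so $\E\dist(\cA,J)\to0$ by Theorem \ref{t:main}.

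In (b), $r$ is bounded away from zero along a subsequence. Along it, Lemma \ref{l:J}(iii) gives $\max J-\mu\ge c\sigma^2$ for a constant $c>0$.

In (c), $r\to\infty$. Almost surely, the $F$-mass of any neighborhood of either extreme point of the support of $F_\infty$ is eventually bounded away from zero. Conditioning $F$ on that neighborhood has bounded divergence. Hence $J$ converges to the convex hull of the support. \qed

\subsection{Proof of Theorem \ref{t:bb}}

Measure expected payoffs relative to $\E[u(\mu,y)]$. Let $X=Z_B-\mu$, $q_b=2^{m-b}$ and $w=(2^b-1)/(N-1)$. Then $1/(2q_b)\le w\le1/q_b$, and $q_b\to\infty$. Given $(F,y)$, the evaluation $Z_B$ averages $y$ and a uniform sample of $q_b-1$ of the other $N-1$ types. Those types have variance $\sigma^2+O(1/N)$. Hence
\[
\E[X\mid F,y]=w(y-\mu),\qquad
\Var(X\mid F,y)=w\,\frac{(q_b-1)(N-1)}{q_b(N-2)}\big(\sigma^2+O(1/N)\big).
\]
By (F1), $\E X^4=O(w^2)$. For each $\varepsilon>0$, the remainder in the second-order Taylor expansion of $u(\cdot,y)$ at $\mu$ is at most $\varepsilon X^2+O_\varepsilon(X^4)$. So the relative payoff from Black Box is
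\begin{equation}\label{e:bb}
(\Gamma+o(1))\,w.
\end{equation}

(a) Apply Corollary \ref{c:rate}(b) to $u$ and to $-u$. The best-case and worst-case relative payoffs from Human are $\pm(A+o(1))\sqrt{2r}$. By definition, $A\sqrt{2r}=|\Gamma|2^{b^*-m}$. We always have $w\le2^{b-m}$. Since $b^*\to\infty$, we also have $w\sim2^{b-m}$ when $b\ge b^*$. Comparing with \eqref{e:bb} proves both claims.

(b) If $A>0$, then $b^*=\frac{1+\alpha_h}2n+\frac12\log_2n+O(1)$. Thus $b-b^*\to\infty$ when $\alpha_b>(1+\alpha_h)/2$, and $b-b^*\to-\infty$ otherwise. Apply (a).

If $A=0$, let $\mu_\infty$ be the mean of $F_\infty$. Almost surely, either $F_\infty$ is a point mass, so that $R=0$, or $u_1(\mu_\infty,y)=0$. In both cases
\[
\max_{z\in\cA}|u(z,y)-u(\mu,y)|\le\|u_{11}\|_\infty\,R\,(R+|\mu-\mu_\infty|).
\]
By \eqref{e:R} and $\E(\mu-\mu_\infty)^2\le\oy^2/N$, the right side has expectation $O(r)$. Since $\alpha_b>\alpha_h$, we have $r=o(w)$, and \eqref{e:bb} shows that quantity dominates. \qed

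\subsection{Proof of Proposition \ref{p:max}}

Run the proof of Theorem \ref{t:main} with disclosures consisting of a set of covariates together with arbitrary values for them. There are $\overline K=2^hK$ disclosures of size $h$, and each determines a subcube of $q$ points. Lemma \ref{l:tail} holds with $\overline K$, since at most $\overline Kh^j\le\overline K^{2^j}$ disclosures have size $h-j$.

In Case II, $\log\overline K\sim\log K$ and there are still $O(K)$ disclosures. The upper bound is unchanged, and the lower bound follows from $\cA\subseteq\overline\cA$.

In Case I, plant a uniformly chosen disclosure of size $h$. Call two disclosures near if their subcubes intersect and their covariate sets are near. Only three counts change.
\begin{itemize}
\item The bound $K\le(em/h)^h$ becomes $\overline K\le(2em/h)^h$. This still gives $r/h=o(W)$.
\item The count in \eqref{e:near} gains a factor of at most $2^{\gamma k_0}$, which is absorbed by decreasing $\gamma$.
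\item A subcube that is not near the planted one either misses it, or meets it inside one of $2^j\binom dj$ subcubes of relative size $2^{-j}$.
\end{itemize}
The two terms of \eqref{e:union} thus gain factors $2^j$ and $2^h$, and they still vanish by \eqref{e:t}. This proves the first claim.

The new radius is at most $2^{-d}m\log4$, and it has order $2^{-d}m$ when $d\le m/2$. It therefore vanishes if and only if $d-\log_2n\to\infty$. If it vanishes, sum the analogue of \eqref{e:R} over the $2^s$ values of the standard covariates to get $V^{\max}\to0$. If it does not, take $u(z,y)=z$ and independent uniform types $\pm\oy$. Replace $d$ by $\max\{d,\lceil\frac12\log_2n\rceil\}$ and argue as in Corollary \ref{c:thr}(b). \qed

\subsection{Proof of Proposition \ref{p:k}}

(a) The quantity $(Z_H-\mu)^k$ is a polynomial of degree $k$ in the types. Its expectation is therefore unchanged if the types are shuffled by an independent uniform permutation. After shuffling, (F1) applies and gives $\E(Z_H-\mu)^k\le c_k\oy^k|C_H|^{-k/2}$, where $c_k$ depends only on $k$. Hence
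\[
\E R^k\le c_k\oy^k\sum_{j=d}^m\binom mj2^{-jk/2}\le c_k\oy^k\sum_{j\ge d}\Big(\frac{em}{d\,2^{k/2}}\Big)^j.
\]
Since $d/m\to1-\alpha_h$, the ratio of this geometric series converges to a number less than one. So $V\le\lambda(\E R^k)^{1/k}$ vanishes exponentially.

(b) Choose $\gamma\in(0,1/2)$ with $k/2<\gamma\log_2\frac1{1-\alpha_h}-1$. Identify each vector in $C_\varnothing$ with the set of nonstandard covariates on which it differs from $\mathbf x$. If exactly the covariates in $D$ are hidden, the evaluation is then the average type over the subsets of $D$.

A uniform $d$-element set meets a fixed one in more than $\gamma d$ elements with probability at most $2^d(d/m)^{\gamma d}$. Greedy selection therefore gives $M\ge2^{-d}(m/d)^{\gamma d}$ sets $D_1,\dots,D_M$ of size $d$, any two of which share at most $\gamma d$ elements. The families
\[
P_a=\{T\subseteq D_a:|T|>\gamma d\},\qquad a=1,\dots,M,
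\]
are disjoint. Each has size $(1-o(1))2^d$ and at most $2^d-1$.

\citet{ABI} construct $2^d-1$ uniform, $k$-wise independent bits as linear functions over $\mathbb F_2$ of $kd/2+1$ independent uniform bits. By linearity, all of them are zero with probability at least $2^{-kd/2-1}$. Assign types on each $P_a$ using an independent copy of this construction, with bit $0$ read as type $+1$ and bit $1$ as type $-1$. Give all other vectors independent uniform signs. The types are then $k$-wise independent uniform signs, so the prior is exchangeable of order $k$.

By the choice of $\gamma$, $M2^{-kd/2-1}\to\infty$. So with high probability every type in some $P_a$ equals $1$, and hiding $D_a$ yields the evaluation $1-o(1)$. Since $\E\mu=0$, it follows that $V\to1$. \qed

\end{document}
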